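\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\CFD}{\widehat{CFD}}
\newcommand{\CFA}{\widehat{CFA}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic covers and transcendental Floer growth]{Cyclic covers and transcendental growth of Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exponential growth rate of Heegaard Floer homology in the cyclic covers of a closed 3-manifold can be a transcendental number. In particular, the ranks need not satisfy any linear recurrence, even one with polynomial coefficients. The examples are irreducible, have first Betti number one, and include a graph manifold. We compute their growth rates exactly. Planar transforms of immersed curves reduce the computation to a random walk on the triangular lattice, and transcendence follows from Schneider's theorem on elliptic periods. Along the way we prove that a torus boundary component with two sutures is represented by a figure-eight curve. This gives a formula for the Floer homology of a manifold containing any number of exteriors of thin knots with $\tau=0$.
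\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The familiar growth rates attached to a tower of cyclic covers of a 3-manifold are algebraic numbers. The torsion in first homology grows like the powers of the Mahler measure of an Alexander polynomial \cite{Ril,GS,SW}. For a pseudo-Anosov monodromy, the dilatation governs the growth of symplectic Floer homology \cite{Fel} and of bordered Floer bimodules \cite{LOT13}. In this paper we show that the total rank of Heegaard Floer homology behaves differently: its growth rate can be transcendental.

\subsection{Cyclic covers and Floer homology}
All Floer groups have coefficients in $\F=\Z/2$. Let $Y$ be a closed oriented 3-manifold with $b_1(Y)=1$, and let $Y_n$ be the cover associated with $H_1(Y)\to\Z\to\Z/n$.

\begin{que}\label{que:main}
Is $\limsup_n\big(\dim\HF(Y_n)\big)^{1/n}$ always an algebraic number? Does the sequence $\dim\HF(Y_n)$ always satisfy a linear recurrence?
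\end{que}

Growth of Floer homology in cyclic branched covers was studied by Hedden and Mark \cite{HM}, who gave lower bounds in terms of fractional Dehn twist coefficients, and by Cornish \cite{Cor}. Since $Y_n$ is assembled from $n$ copies of one cobordism, bordered Floer theory \cite{LOT18} turns such problems into problems about iterating a bimodule. Question \ref{que:main} is thus the Heegaard Floer counterpart of the algebraicity question of Dimitrov, Haiden, Katzarkov and Kontsevich for the entropy of a functor \cite[Question 4.1]{DHKK}. The formulation for 3-manifolds is ours.

We answer both parts in the negative. In Section \ref{sec:manifold} we associate to each knot $J\subset S^3$ a closed 3-manifold $Y(J)$. It is obtained from a flat torus bundle by two Dehn surgeries and by replacing a solid torus with the exterior of $J$.

\begin{thm}\label{thm:main}
Let $J$ be a Floer thin knot with $\tau(J)=0$ and $\dim\HFK(J)=4m+1$, where $m\geq1$. Then $Y=Y(J)$ is irreducible, $b_1(Y)=1$, and
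\[
\dim\HF(Y_n)=2\lambda_m^{\,n}+O(\theta^n)\qquad\text{for some }0<\theta<\lambda_m,
\]
where $\lambda_m$ is transcendental. Explicitly, $z=1/\lambda_m$ is the unique solution in $(0,\frac19)$ of
\begin{equation}\label{eq:main}
\frac{2}{3(1-9z)}+\frac{2+14z}{\sqrt{(1-z)(1-9z)^3}}+\frac43\,f(z)=4+\frac1m,
\end{equation}
where $f$ is the complete elliptic integral
\begin{equation}\label{eq:f}
f(z)=\frac1\pi\int_0^4\frac{du}{\sqrt{u(4-u)\big((1-z-zu)^2-4z^2u\big)}}.
\end{equation}
\end{thm}

\begin{cor}\label{cor:rec}
For these manifolds, the sequence $\dim\HF(Y_n)$ satisfies no nontrivial linear recurrence whose coefficients are polynomials in $n$.
\end{cor}

\begin{rmk}
The asymptotic statement comes from an exact formula, Proposition \ref{prop:rank}. For the figure-eight knot the rate is $\lambda_1\approx63.16$. The square knot gives a graph manifold, and twist knots give infinitely many different rates; see Section \ref{sec:examples}.
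\end{rmk}

\subsection{Figure-eight curves and sutures}
We compute with the immersed curves of Hanselman, Rasmussen and Watson \cite{HRW}. These invariants apply to manifolds with a single torus boundary component, whereas the tori that divide $Y_n$ into its $n$ pieces are nonseparating. To open up this cycle we pass to sutured Floer homology \cite{J06}.

Call a compact connected oriented 3-manifold $M$ \emph{toral} if each of its boundary components is a torus equipped with two parallel essential sutures. We allow $M$ to be closed. Set
\[
r(M)=\begin{cases}\dim\HF(M)&\text{if }\partial M=\emptyset,\\ 2\dim SFH(M)&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:split}
Let $J$ and $m$ be as in Theorem \ref{thm:main}, and let $X_J$ be the exterior of $J$, with meridian $\mu$ and Seifert longitude $\ell$. Suppose $X_J$ lies in the interior of a toral manifold $M$. Let $M'$ be obtained by replacing $X_J$ with a solid torus in which $\ell$ bounds a disk. Let $M''$ be the complement of $X_J$ in $M$, with two sutures of slope $\mu$ on the new boundary torus. Then
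\[
r(M)=r(M')+m\,r(M'').
\]
\end{thm}

The curve of $X_J$ is known to be a line together with $m$ figure-eight curves. The point of Theorem \ref{thm:split} is that a figure-eight curve is itself the invariant of a sutured boundary torus, as a type D structure. The formula can therefore be applied to many copies of $X_J$ in succession.

\subsection{Strategy of the proof}
First, we apply Theorem \ref{thm:split} to the $n$ copies of $X_J$ in $Y_n$. This gives a sum over subsets of $\Z/n$. For a nonempty subset, product annuli cut the corresponding sutured manifold into Seifert fibered blocks. If $s_j$ is the rank of the sutured Floer homology of a block of length $j$, the growth rate $\lambda$ satisfies
\begin{equation}\label{eq:renewal}
m\sum_{j\geq1}s_j\lambda^{-j}=1.
\end{equation}

Second, we compute $s_j$. By work of Hanselman and Watson \cite{HW1,HW2}, a singular fiber acts on immersed curves by a fractional shear of the plane. A block of length $j$ turns one figure-eight curve into $9^j$ of them, indexed by the $j$-step walks on a triangular lattice. The rank $s_j$ involves the number of walks that return to the origin.

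Finally, the generating function of these returning walks is the elliptic integral $f$, and all other contributions have algebraic generating functions. Schneider's theorem \cite{Sch} then excludes an algebraic solution of \eqref{eq:renewal}.

Equations of the shape \eqref{eq:renewal} appear in Fan's computation of categorical entropy \cite{Fan} and in the transcendental dynamical degree of Bell, Diller and Jonsson \cite{BDJ}. In the latter work, transcendence comes from Diophantine approximation of an irrational rotation. Here it comes from a period.

\subsection{Further questions}
Our examples contain essential tori, and the computation depends on them. The following cases are not settled here.

\begin{que}
Can the growth rate be transcendental for the cyclic covers of a hyperbolic manifold, or for the cyclic branched covers of a knot in $S^3$?
\end{que}

\subsection{Organization}
Section \ref{sec:sutures} proves Theorem \ref{thm:split}. Section \ref{sec:walk} computes the ranks $s_j$. Section \ref{sec:covers} defines $Y(J)$ and proves Theorem \ref{thm:main} and Corollary \ref{cor:rec}. Section \ref{sec:examples} gives examples.

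\section{Immersed curves and sutured tori}\label{sec:sutures}

This section proves Theorem \ref{thm:split}. The structure theorem for immersed curves requires a type D structure to be extendable. We check this in the presence of extra sutures and then identify the resulting curve from a few ranks.

\subsection{Bordered invariants with extra sutures}
Let $N$ be a compact connected oriented 3-manifold with a distinguished parametrized torus boundary component. Suppose that every other boundary component is a torus with two parallel essential sutures. We view $N$ as a bordered sutured manifold in the sense of Zarev \cite{Z09}: the distinguished torus is the union of a parametrized punctured torus and a disk containing one suture arc. We write $\CFD(N)$ and $\CFA(N)$ for its invariants over the torus algebra $\mathcal{A}$. If there are no other boundary components, these are the invariants of \cite{LOT18}. We use the following results.

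\begin{itemize}
\item[(P-1)] For two such manifolds glued along their distinguished tori,
\[
\dim H_*\big(\CFA(N_1)\boxtimes\CFD(N_2)\big)=r(N_1\cup N_2).
\]
Indeed, Zarev's pairing theorem \cite{Z09} gives the sutured Floer homology of the complement of a ball in $N_1\cup N_2$, with one suture on the new sphere. This has dimension $r(N_1\cup N_2)$ by \cite[Section 9]{J06}.

\item[(P-2)] In a reduced model of $\CFD(N)$, the two idempotent summands are the sutured Floer homology groups of $N$ with two sutures parallel to one or the other parametrizing curve \cite{Z09,Z10}.

\item[(P-3)] An extendable type D structure over $\mathcal{A}$ is homotopy equivalent to the structure determined by a collection of closed immersed curves, with local systems, in the punctured torus. Disjoint union corresponds to direct sum, and pairing is computed by intersection Floer homology \cite{HRW}. Generators of the reduced model correspond to the intersections, in minimal position, with the two parametrizing arcs. They are counted with the ranks of the local systems.

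\item[(P-4)] If $\partial N$ is a single torus, then $\CFD(N)$ is extendable, and its curves $\gamma(N)$ do not depend on the parametrization \cite{HRW}. Hence the rank of $SFH(N)$, with two sutures of slope $d$, is the minimal intersection number of $\gamma(N)$ with the arc of slope $d$ joining the puncture to itself; see also \cite{HRW2}.
\end{itemize}

We draw curves in the cover $\R^2\setminus\Z^2$ of the punctured torus.

\begin{defn}
Let $\delta$ be an embedded arc in $\R^2$ that joins two lattice points and meets no others. A thin disk neighborhood of $\delta$ contains two punctures. The \emph{figure-eight curve around $\delta$} is the curve in this disk with one double point that circles the two punctures in opposite directions. If $\delta$ is a straight segment of slope $\mu$, we denote this curve by $e_\mu$.
\end{defn}

If $J$ is as in Theorem \ref{thm:main}, its knot Floer complex is the sum of one generator and $m$ unit squares \cite{Pet}. Therefore
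\begin{equation}\label{eq:thin}
\gamma(X_J)=(\text{a line of slope }\ell)\ \sqcup\ (m\text{ copies of }e_\mu),
\end{equation}
with trivial local systems; see \cite[Chapter 11]{LOT18} and \cite{HRW2}. The line is the curve of the solid torus in which $\ell$ bounds a disk.

\subsection{A criterion for extendability}
The extended torus algebra of \cite{HRW} has generators $\rho_0,\rho_1,\rho_2,\rho_3$. Its nonzero words are those whose indices are cyclically consecutive and which contain $\rho_0$ at most once. A type D structure is \emph{extendable} if terms containing $\rho_0$ can be added to its differential so that the square is multiplication by $\rho_{0123}+\rho_{1230}+\rho_{2301}+\rho_{3012}$.

Let $Q$ be the right $\mathcal{A}$-module with basis $x_0,x_1,x_2,x_3$, where $x_i$ has idempotent $\iota_{i\bmod2}$. Its nonzero chord actions are $x_i\cdot\rho_{i+1}\cdots\rho_j=x_j$ for $i<j$. The next lemma rephrases the matrix description of extensions in \cite{HRW}.

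\begin{lem}\label{lem:extend}
If $B$ is a reduced type D structure and $Q\boxtimes B$ is acyclic, then $B$ is extendable.
\end{lem}

\begin{proof}
Write $Q\boxtimes B=\bigoplus_{i=0}^3B_i$, where $B_i=\iota_{i\bmod2}B$. For $i<j$, the component $B_i\to B_j$ of the differential $D$ is the coefficient of $\rho_{i+1}\cdots\rho_j$ in the differential of $B$. The other components vanish. Choose a linear map $H$ with $DH+HD=\mathrm{id}$, and let $H_{ij}\colon B_i\to B_j$ be its components. Add to the differential of $B$ the terms
\[
\rho_{i+1}\cdots\rho_3\,\rho_0\,\rho_1\cdots\rho_j\otimes H_{ij},\qquad 0\leq i,j\leq3.
\]
In the square of the new differential, the terms without $\rho_0$ cancel because $B$ is a type D structure. The terms with two copies of $\rho_0$ are zero. The coefficient of $\rho_{i+1}\cdots\rho_3\rho_0\rho_1\cdots\rho_j$ is the $(i,j)$ component of $DH+HD$. This is the identity for $i=j$ and zero otherwise, as required.
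\end{proof}

\subsection{The curve of a sutured torus}
Let $C_\mu$ be $T^2\times[0,1]$ with two sutures of slope $\mu$ on $T^2\times\{0\}$. Its distinguished torus $T^2\times\{1\}$ is parametrized by $\mu$ and a dual slope $\ell$.

\begin{lem}\label{lem:Cext}
A reduced model $B$ of $\CFD(C_\mu)$ is extendable.
\end{lem}

\begin{proof}
Take a torus with one boundary component, its two standard $\alpha$-arcs, and the usual basepoint $z$. Add one $\beta$-circle parallel to the boundary, and a second basepoint $w$ on the far side of $\beta$. Deleting a small disk around $w$ gives a bordered sutured diagram.

The circle $\beta$ meets the $\alpha$-arcs in four points, one near each endpoint. The only regions without a basepoint are three consecutive rectangles, adjacent to the chords $\rho_1,\rho_2,\rho_3$. The diagram is nice, and each connected union of these rectangles contributes the action of the corresponding chord. Its type A module is therefore $Q$.

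By Zarev's pairing theorem, $Q\boxtimes B$ computes the sutured Floer homology of the diagram obtained by gluing this one to a diagram for $C_\mu$. We identify the sutured manifold. If we ignore $z$, $w$ and $\beta$, the glued diagram describes $C_\mu$ with a ball removed. The resulting sphere $S_\alpha$ lies on the $\alpha$ side and $T^2\times\{1\}$ lies on the $\beta$ side. The 2-handle along $\beta$ is attached to a null-homotopic circle of $T^2\times\{1\}$, so it creates a second boundary sphere $S_\beta$. The basepoint $z$ drills out an arc from $S_\beta$ to $S_\alpha$, and $w$ drills out an arc from $S_\alpha$ to $T^2\times\{1\}$.

The two balls and two arcs form a tree attached to the boundary at one point. The resulting manifold is thus again $T^2\times[0,1]$, now with two concentric null-homotopic sutures on $T^2\times\{1\}$. It is irreducible. It is not taut, since the annulus between these two sutures is compressible. Its sutured Floer homology vanishes by \cite[Proposition 9.18]{J06}, and Lemma \ref{lem:extend} applies.
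\end{proof}

We also need invariance under product annulus decompositions. This is often stated assuming $H_2(M)=0$, so we include the argument for our setting.

\begin{lem}\label{lem:annulus}
Let $M$ be toral. Let $A\subset M$ be a properly embedded annulus whose boundary circles are cores of a component of $R_+$ and a component of $R_-$. Then decomposing along $A$ does not change $SFH$.
\end{lem}

\begin{proof}
The manifold $M$ is strongly balanced. Both boundary circles of $A$ are homologically essential in $R_+\sqcup R_-$, so $A$ is a nice decomposing surface with either orientation. We use the notation of \cite[Section 3]{J08}, with a fixed boundary trivialization $t$. Since $\chi(A)=0$ and $\partial A$ misses the sutures, the number $c(A,t)$ consists only of the rotation term. Hence $c(-A,t)=-c(A,t)$.

The adjunction inequality \cite[Theorem 4.1]{J10} says that $SFH(M,\mathfrak{s})=0$ if $\langle c_1(\mathfrak{s},t),[A]\rangle<c(A,t)$. Applying it to $A$ and to $-A$ shows that $SFH(M)$ is supported where $\langle c_1(\mathfrak{s},t),[A]\rangle=c(A,t)$. By \cite[Theorem 1.3 and Lemma 3.10]{J08}, the sum of these summands is the sutured Floer homology of the decomposed manifold.
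\end{proof}

\begin{prop}\label{prop:box}
The type D structure $\CFD(C_\mu)$ is represented by the single curve $e_\mu$, with trivial local system.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Cext} and (P-3), it is represented by a collection $\gamma$ of closed curves with local systems. Draw $\mu$ vertically and $\ell$ horizontally. We record three properties of $\gamma$.

First, the map $H_1(T^2\times\{1\})\to H_1(C_\mu)$ is injective. The grading by relative $\mathrm{Spin}^c$ structures therefore lifts each component of $\gamma$ to a closed curve in $\R^2\setminus\Z^2$, as in \cite[Section 6]{HRW}.

Second, $\gamma$ meets each of the two parametrizing arcs four times. By (P-2), these two numbers are the ranks of $SFH(T^2\times[0,1])$ with suture slopes $(\mu,\ell)$ and $(\mu,\mu)$. The first is the link Floer homology of the Hopf link, of rank four. By Lemma \ref{lem:annulus}, the second is the sutured Floer homology of a solid torus with six longitudinal sutures, which also has rank four \cite[Section 9]{J10}.

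Third, filling along $\mu$ gives a solid torus with meridional sutures, whose sutured Floer homology is zero. Filling along $\ell$ gives a product sutured manifold. By (P-1), the pairing of $\gamma$ with a vertical line is zero, and its pairing with a horizontal line is nonzero.

The first and third properties show that each component can be homotoped into a vertical strip containing a single column of punctures. In minimal position it consists of arcs lying alternately to the left and to the right of the column, each passing at least one puncture. Every passage of a puncture is one intersection with the horizontal parametrizing arc.

Since the pairing with a horizontal line is nonzero, some component passes at least two different punctures. It is closed, so it passes each of them at least twice. This accounts for all four intersections with the horizontal arc. Thus it is the only component, its local system has rank one, and it runs up past two adjacent punctures and back down. It crosses the column four times, so it changes sides after every passage. This curve is $e_\mu$. A rank one local system over $\F$ is trivial.
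\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Let $V$ be the solid torus in which $\ell$ bounds a disk. Equation \eqref{eq:thin} and Proposition \ref{prop:box} give
\[
\CFD(X_J)\simeq\CFD(V)\oplus\CFD(C_\mu)^{\oplus m}.
\]
Tensor with the type A module of the complement of $X_J$ in $M$, and apply (P-1).
\end{proof}

\section{Planar transforms and a lattice walk}\label{sec:walk}

This section computes the sutured Floer homology of the Seifert fibered blocks.

\subsection{The blocks}
Let $T=\R^2/\Z^2$. Let $h$, $a$ and $d$ be the linear circles through the origin in the directions
\[
h=(1,0),\qquad a=(0,1),\qquad d=(2,1).
\]

\begin{defn}
Let $W$ be obtained from $T\times[0,1]$ by $(+3)$-surgery on $a\times\{\frac13\}$ and $(-3)$-surgery on $a\times\{\frac23\}$. The coefficients are measured against the framings given by the level tori. Let $W_j$ be a stack of $j$ copies of $W$, with two sutures of slope $d$ on each of its two boundary tori. Set $s_j=\dim SFH(W_j)$.
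\end{defn}

The manifold $W$ is Seifert fibered over an annulus, with regular fiber $a$ and two singular fibers of order three. The meridians of the two surgery curves are rationally homologous to $a/3$ and $-a/3$. The annulus $h\times[0,1]$ meets each surgery curve once. Crossing the two surgery levels therefore changes the rational class of $h$ by $a/3$ and by $-a/3$, in some order. In particular, the two inclusions of $T$ induce the same isomorphism $H_1(T;\Q)\to H_1(W;\Q)$.

\subsection{Fractional shears}
For $\epsilon=\pm1$, let $\sigma_\epsilon(x,y)=(x,y+\epsilon g(x))$. Here $g(x)=\lfloor x/3\rfloor$ for $x\in\Z$, and $g$ is linear between consecutive integers. This homeomorphism of the plane preserves $\Z^2$. We need the following case of the merge operation of Hanselman and Watson.

\begin{prop}[\cite{HW1,HW2}]\label{prop:shear}
Let $N$ have boundary $T$, and suppose $\gamma(N)$ has trivial local systems. Let $N'$ be obtained by $(+3)$- or $(-3)$-surgery on a copy of $a$ in a collar of the boundary. Then $\gamma(N')$ has trivial local systems and is obtained as follows. Take the full preimage of $\gamma(N)$ in the plane and apply $\sigma_\epsilon$. Divide by the translations $(3,\epsilon)$ and $(0,1)$, and project the resulting closed curves to $T$. The two surgery coefficients correspond to opposite signs $\epsilon$.
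\end{prop}

To match this with \cite{HW2}, note that $N'$ is obtained by gluing $N$ and a solid torus to two boundary components of $(\text{pair of pants})\times S^1$, with fiber $a$. The curve of the solid torus is a line of slope $\epsilon/3$, and merging with this line is the fractional shear $\sigma_\epsilon$. A different parametrization of $\partial N'$ would add an integer shear. The homology calculation above shows that none is needed for the parametrization by $T$.

For $k=(k_1,k_2)\in\Z^2$, let $\delta(k)$ be the polygonal arc with vertices
\[
(0,0),\qquad(1,k_1+\tfrac12),\qquad(2,k_1+k_2+1).
\]
Let $e(k)$ be the figure-eight curve around $\delta(k)$. Thus $e(0,0)=e_d$.

The translates of $\delta(k)$ fall into three classes, according to the first coordinate of the initial point modulo three. Applying $\sigma_\epsilon$ to one translate in each class shows that Proposition \ref{prop:shear} replaces $e(k_1,k_2)$ by the three curves
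\begin{equation}\label{eq:step}
e(k_1+\epsilon,k_2),\qquad e(k_1,k_2+\epsilon),\qquad e(k_1,k_2).
\end{equation}

Let $v_1,v_2,v_3$ be the standard basis of $\Z^3$. Let $\Omega_j$ be the set of $9^j$ sequences of $j$ pairs $(p_i,q_i)\in\{1,2,3\}^2$. We regard such a sequence as a walk with steps $v_{p_i}-v_{q_i}$. Its endpoint
\[
(k_1,k_2,k_3)=\sum_{i=1}^j(v_{p_i}-v_{q_i})
\]
lies in the triangular lattice $k_1+k_2+k_3=0$. Let $I(k_1,k_2)$ be the minimal intersection number of $e(k_1,k_2)$ with the arc of slope $d$.

\begin{prop}\label{prop:sj}
For $j\geq1$ we have $s_j=\sum_{\Omega_j}I(k_1,k_2)$.
\end{prop}

\begin{proof}
Let $X$ be the exterior of the figure-eight knot. Attach it to the bottom of $W_j$ so that its meridian has slope $d$ and its longitude has slope $h$. Let $V$ be the solid torus in which $h$ bounds a disk. Keep the sutures at the top of $W_j$. Theorem \ref{thm:split} with $m=1$ gives
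\[
s_j=\dim SFH(X\cup W_j)-\dim SFH(V\cup W_j).
\]
We have $\gamma(X)=\gamma(V)\sqcup e(0,0)$, and Proposition \ref{prop:shear} acts on each component separately. Each copy of $W$ applies \eqref{eq:step} once with each sign. Hence $\gamma(X\cup W_j)$ consists of $\gamma(V\cup W_j)$ and one curve $e(k_1,k_2)$ for each walk in $\Omega_j$. Now apply (P-4).
\end{proof}

\subsection{Counting intersections}

\begin{lem}\label{lem:count}
The intersection numbers are
\[
I(k_1,k_2)=\begin{cases}
4&\text{if }k_1=k_2=0,\\
4|k_1|+4|k_2|&\text{if }k_1k_2<0,\\
4|k_1|+4|k_2|+2&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
Put $\eta=2y-x$. The lifts of the arc of slope $d$ are the segments into which the punctures divide the lines $\eta\in\Z$. The complementary regions are strips without punctures. A closed curve is therefore in minimal position exactly when no two cyclically consecutive crossings lie on the same segment.

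The curve $e(0,0)$ meets only the line $\eta=0$. It crosses three consecutive segments in the order first, second, third, second. So $I(0,0)=4$.

Suppose $k\neq0$. Draw $e(k)$ as two parallel copies of $\delta(k)$, joined by a small loop around each endpoint. Each small loop has two crossings, on opposite sides of a puncture. The endpoints of $\delta(k)$ have $\eta=0$ and $\eta=2k_1+2k_2$. Its middle vertex can be moved along the line $x=1$ to any position with $2k_1-1<\eta<2k_1+1$.

If $k_1k_2\geq0$, we can choose this position so that $\eta$ is strictly monotone along $\delta(k)$. The interior of the arc then has $2|k_1|+2|k_2|-1$ crossings. They lie on different lines, so $e(k)$ is in minimal position. It has $4+2(2|k_1|+2|k_2|-1)$ crossings.

If $k_1>0>k_2$, put the middle vertex at $\eta=2k_1-\frac12$. The two edges have $2|k_1|-1$ and $2|k_2|-1$ interior crossings. The two crossings adjacent to the middle vertex lie on the line $\eta=2k_1-1$, on opposite sides of the puncture $(1,k_1)$. So $e(k)$ is again in minimal position, with $4+2(2|k_1|+2|k_2|-2)$ crossings. The case $k_1<0<k_2$ is symmetric.
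\end{proof}

\subsection{The generating function}
Let $a_j$ be the number of walks in $\Omega_j$ with $k_1=0$. Let $b_j$ be the number that end at the origin, and let $t_j=\sum_{\Omega_j}|k_1|$. Set $s_0=I(0,0)=4$.

\begin{prop}\label{prop:formula}
For $j\geq0$,
\begin{equation}\label{eq:sj}
s_j=\tfrac23\,9^j+8t_j+2a_j+\tfrac43\,b_j.
\end{equation}
For $0<z<\frac19$, the sum $\sum_{j\geq0}s_jz^j$ is the left-hand side of \eqref{eq:main}.
\end{prop}

\begin{proof}
The distribution of endpoints is invariant under permutations of $k_1,k_2,k_3$. Let $\nu_j$ be the number of walks with $k_1k_2<0$. Proposition \ref{prop:sj} and Lemma \ref{lem:count} give
\[
s_j=2\cdot9^j+8t_j-2\nu_j+2b_j.
\]
A triple with sum zero has zero, one or three vanishing entries. The number of its unordered pairs with negative product is then two, one or zero, respectively. In each case this number equals
\[
2-\#\{i:k_i=0\}+\begin{cases}1&\text{if }k=0,\\0&\text{otherwise.}\end{cases}
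\]
Summing over $\Omega_j$ gives $3\nu_j=2\cdot9^j-3a_j+b_j$, and \eqref{eq:sj} follows.

Of the nine possible steps, five leave $k_1$ unchanged, two increase it by one, and two decrease it by one. Thus
\[
A(z):=\sum_ja_jz^j=\frac1{2\pi}\int_0^{2\pi}\frac{d\phi}{1-z(5+4\cos\phi)}=\frac1{\sqrt{(1-z)(1-9z)}}.
\]
For $c\in\Z$, the quantity $5|c|+2|c+1|+2|c-1|$ equals $9|c|$ if $c\neq0$ and equals $4$ if $c=0$. Hence $t_{j+1}=9t_j+4a_j$, and
\[
\sum_j(8t_j+2a_j)z^j=\Big(\frac{32z}{1-9z}+2\Big)A(z)=\frac{2+14z}{\sqrt{(1-z)(1-9z)^3}}.
\]

It remains to show that $\sum_jb_jz^j=f(z)$. The number $b_j$ is the average of $|1+e^{i\phi}+e^{i\psi}|^{2j}$ over $\phi$ and $\psi$. These averages are the even moments of the three-step uniform walk in the plane, whose relation to elliptic integrals is well known; see \cite{BNSW}. We give the short calculation.

Put $u=|1+e^{i\phi}|^2=2+2\cos\phi$. For fixed $\phi$, the average over $\psi$ of $(1-z|1+e^{i\phi}+e^{i\psi}|^2)^{-1}$ is
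\[
\frac1{2\pi}\int_0^{2\pi}\frac{d\psi}{1-z-zu-2z\sqrt u\cos\psi}=\frac1{\sqrt{(1-z-zu)^2-4z^2u}}.
\]
The variable $u$ has density $1/\big(\pi\sqrt{u(4-u)}\big)$ on $[0,4]$. Averaging over $\phi$ gives \eqref{eq:f}.
\end{proof}

\section{Heegaard Floer homology of the cyclic covers}\label{sec:covers}

We now assemble the blocks into a closed manifold and prove the main theorem.

\subsection{The manifold $Y(J)$}\label{sec:manifold}
Let $Z$ be obtained from $W$ by identifying $(p,1)$ with $(-p,0)$ for $p\in T$. Let $K\subset Z$ be the knot $d\times\{0\}$, framed by the level torus that contains it.

\begin{defn}
The manifold $Y(J)$ is obtained from $Z$ by replacing a tubular neighborhood of $K$ with $X_J$. The meridian of $J$ is glued to the framing curve of $K$, and the Seifert longitude of $J$ is glued to the meridian of $K$. Either of the gluings compatible with the orientations may be used.
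\end{defn}

This replacement does not change homology. The manifold $W$ is a rational homology product, and the resulting monodromy on $H_1(T;\Q)$ is $-\mathrm{id}$. So $b_1(Y(J))=1$, and the generator of $H^1(Y(J);\Z)$ is dual to a level torus.

The complement of $K$ in a neighborhood of its level torus is $(\text{pair of pants})\times S^1$. Thus $Y(J)$ is the union of this piece, $W$ and $X_J$ along tori. For nontrivial $J$, all three pieces are irreducible with incompressible boundary. Hence $Y(J)$ is irreducible.

The corresponding $n$-fold cover $Z_n$ of $Z$ is a cycle of $n$ copies of $W$, separated by tori $T_i$ for $i\in\Z/n$. Each $T_i$ contains a lift $K_i$ of $K$, and $Y_n$ is obtained by replacing a neighborhood of every $K_i$ with $X_J$. The map $-\mathrm{id}$ of $T$ extends over $W$ and preserves all slopes. Any $j$ consecutive copies of $W$ therefore form a copy of $W_j$, with the slope $d$ preserved at both ends.

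\subsection{An exact formula}
A nonempty subset $S\subset\Z/n$ divides the cycle into $|S|$ arcs. We call their lengths the \emph{gaps} of $S$. They are positive integers with sum $n$, listed with multiplicity.

\begin{prop}\label{prop:rank}
With $J$ as in Theorem \ref{thm:main},
\[
\dim\HF(Y_n)=\dim\HF(Z_n)+2c_n,\qquad c_n=\sum_{\emptyset\neq S\subset\Z/n}\ \prod_{\text{gaps }j\text{ of }S}(m\,s_j).
\]
\end{prop}

\begin{proof}
Let $M_S$ be the exterior of $\bigcup_{i\in S}K_i$ in $Z_n$, with two sutures parallel to the framing on each boundary torus. Applying Theorem \ref{thm:split} to the $n$ copies of $X_J$ in turn gives
\[
\dim\HF(Y_n)=\sum_{S\subset\Z/n}m^{|S|}\,r(M_S).
\]
The empty set contributes $\dim\HF(Z_n)$.

Suppose $S\neq\emptyset$. For $i\in S$, place one of the two sutures around $K_i$ on each side of $T_i$. Then $T_i\cap M_S$ is an annulus with one boundary circle in $R_+$ and the other in $R_-$. Decomposing along it produces two boundary tori. Each carries one old suture and one new suture, both of slope $d$. Decomposing along all these annuli gives the disjoint union of the blocks $W_j$, where $j$ runs over the gaps of $S$. Sutured Floer homology takes disjoint unions to tensor products, so Lemma \ref{lem:annulus} gives $r(M_S)=2\prod_js_j$.
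\end{proof}

\begin{lem}\label{lem:error}
We have $\dim\HF(Z_n)=O(n\,9^n)$.
\end{lem}

\begin{proof}
If three slopes are pairwise at distance one, the surgery exact triangle \cite{OS} bounds the rank of $\HF$ for each filling by the sum of the other two. Applying this twice, the rank for surgery coefficient $\pm3$ is at most the rank for $\pm1$ plus twice the rank for $\infty$.

Do this for each of the $2n$ surgery curves in $Z_n$. A surgery with coefficient $\pm1$ on a curve in a fiber composes the monodromy with a Dehn twist. So $\dim\HF(Z_n)$ is bounded by a sum of $9^n$ terms. Each term is the rank for a torus bundle with monodromy $\pm\tau_a^k$, where $\tau_a$ is the Dehn twist along $a$ and $|k|\leq n$.

These bundles are obtained by $\pm1/k$-surgery on a copy of $a$ in the mapping torus of $\mathrm{id}$ or $-\mathrm{id}$. The triangles for the slopes $0$, $1/k$ and $1/(k+1)$ bound their ranks by a constant multiple of $1+|k|$.
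\end{proof}

\subsection{Proof of the main theorem}
The last ingredient is the following result.

\begin{thm}[Schneider \cite{Sch}]\label{thm:schneider}
Let $E$ be an elliptic curve over $\overline{\Q}$, and let $\omega$ be a nonzero period of a holomorphic differential on $E$ defined over $\overline{\Q}$. Then $\omega/\pi$ is transcendental.
\end{thm}

\begin{lem}\label{lem:trans}
If $z\in(0,\frac19)$ is algebraic, then $f(z)$ is transcendental.
\end{lem}

\begin{proof}
The polynomial $P(u)=u(4-u)\big((1-z-zu)^2-4z^2u\big)$ has degree four and algebraic coefficients. Since $z^{-1/2}>3$, its roots are distinct:
\[
0<4<(z^{-1/2}-1)^2<(z^{-1/2}+1)^2.
\]
Thus $v^2=P(u)$ defines an elliptic curve over $\overline{\Q}$, with holomorphic differential $du/v$. The preimage of $[0,4]$ is a closed curve. The period along it is $\omega=2\int_0^4du/\sqrt{P(u)}>0$. As $f(z)=\omega/2\pi$, Theorem \ref{thm:schneider} applies.
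\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The topological assertions were checked in Section \ref{sec:manifold}. Put $F(z)=m\sum_{j\geq1}s_jz^j$. Proposition \ref{prop:sj} and Lemma \ref{lem:count} give
\[
4\cdot9^j\leq s_j\leq(8j+4)\,9^j.
\]
So $F$ is holomorphic for $|z|<\frac19$ and increases from $0$ to $\infty$ on $[0,\frac19)$. Let $z_0\in(0,\frac19)$ be the unique point with $F(z_0)=1$, and set $\lambda_m=1/z_0$. By Proposition \ref{prop:formula}, the equation $F(z)=1$ is equivalent to \eqref{eq:main}.

Fix one copy of $W$ in the cycle. A nonempty subset of $\Z/n$ is determined by three pieces of data: the length $j$ of the arc containing this copy, one of $j$ positions for the copy in that arc, and the ordered list of the other gaps. Hence
\[
\sum_{n\geq1}c_nz^n=\frac{zF'(z)}{1-F(z)}.
\]
Every $s_j$ is positive, so $z_0$ is the only zero of $1-F$ with $|z|\leq z_0$, and it is simple. The function
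\[
\frac{zF'(z)}{1-F(z)}-\frac1{1-z/z_0}
\]
is therefore holomorphic on a disk of radius greater than $z_0$. It follows that $c_n=\lambda_m^n+O(\theta^n)$ for some $\theta$ with $9<\theta<\lambda_m$. Proposition \ref{prop:rank} and Lemma \ref{lem:error} now give the asymptotic formula.

If $\lambda_m$ were algebraic, then \eqref{eq:main} would express $f(z_0)$ as an algebraic number. This contradicts Lemma \ref{lem:trans}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rec}]
Suppose there is such a recurrence. The coefficients of its polynomials solve a homogeneous linear system with integer entries, so we may take them to be rational. The series $\sum_n\dim\HF(Y_n)z^n$ then satisfies a nontrivial linear differential equation with coefficients in $\Q[z]$. Its singularities are roots of the leading coefficient, so they are algebraic. By Pringsheim's theorem, its radius of convergence $1/\lambda_m$ is a singularity. This contradicts Theorem \ref{thm:main}.
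\end{proof}

\section{Examples}\label{sec:examples}

The first values of the quantities in \eqref{eq:sj} are as follows.
\[
\begin{array}{c|rrrrr}
j&0&1&2&3&4\\\hline
a_j&1&5&33&245&1921\\
t_j&0&4&56&636&6704\\
b_j&1&3&15&93&639\\
s_j&4&52&588&6188&62700
\end{array}
\]
For $j=1$, three of the nine curves have $I=4$, four have $I=6$, and two have $I=8$.

\begin{exam}
The figure-eight knot has $m=1$. Its growth rate is determined by
\[
52\lambda^{-1}+588\lambda^{-2}+6188\lambda^{-3}+62700\lambda^{-4}+\cdots=1,
\]
which gives $\lambda_1\approx63.16$.
\end{exam}

\begin{exam}
The square knot $T_{2,3}\,\#\,{-T_{2,3}}$ is thin, with $\tau=0$ and $m=2$. Its exterior is a graph manifold, and hence so is $Y(J)$. Transcendental growth thus occurs even without a hyperbolic piece.
\end{exam}

\begin{exam}
For each $m\geq1$, the twist knot with Alexander polynomial $-mt+(2m+1)-mt^{-1}$ is alternating and has signature zero, so it satisfies the hypotheses of Theorem \ref{thm:main}. By \eqref{eq:renewal}, $\lambda_m$ is strictly increasing in $m$. We obtain infinitely many different transcendental growth rates.
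\end{exam}

\end{document}
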